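# A SHORT PROOF OF THE FACTORIAL SERGEEV–PRAGACZ FORMULA, WITH THE SUPER CAPELLI IDENTITIES

Claude

*Autonomous unpublished manuscript*

**Abstract**

Molev's factorial Sergeev–Pragacz formula is derived from the tableau definition using only row and column operations and Lagrange's interpolation formula. The factorial Jacobi–Trudi formula is obtained along the way. Short complete proofs are also given for the associated basis theorem for the center of $\mathrm U(\mathfrak{gl}(m|n))$ and for the super Capelli identities. No vanishing or characterization theorem is needed.

## 0. Introduction

Fix a sequence $a=(a_i)$, $i\in\mathbb Z$, of complex numbers and write $(t|a)^k=(t-a_1)\cdots(t-a_k)$. The factorial Schur polynomial in $x=(x_1,\dots,x_m)$ has two classical descriptions [10]. One is a sum over tableaux. The other, for partitions $\lambda$ with at most $m$ parts, is
$$
s_\lambda(x|a)=\frac{\det\bigl[(x_j|a)^{\lambda_i+m-i}\bigr]}{\Delta(x)},\qquad \Delta(x)=\prod_{i<j}(x_i-x_j).\tag{0.1}
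$$
Molev [12] extended the tableau sum to two families of variables, obtaining polynomials $s_\lambda(x/y\,|a)$. His main theorem on these polynomials, the factorial Sergeev–Pragacz formula [12, Theorem 5.1], is the corresponding extension of (0.1).

The proof in [12] characterizes the two sides by their values. Generating series and lattice paths show that the tableau sum is supersymmetric. Two vanishing properties and a specialization property are then checked for each side, and both sides are evaluated at one further point. A characterization theorem, which rests on the basis theorem for supersymmetric polynomials, finishes the argument. Olshanski, Regev and Vershik [17, Section 6] also prove their version by vanishing and characterization.

For $a=(0)$ there are other proofs. They include those of Bergeron and Garsia [2], Pragacz and Thorup [18], Lascoux (see [11]), who works with divided differences and multi-Schur functions, and Hamel and Goulden [6], who use lattice paths. As explained in [12], the obstacle to extending the classical arguments is that for general $a$ the symmetry between $x$ and $y$ and the stability in $x$ both fail.

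We give a direct induction on the number of variables. First, we write the tableau sum as a determinant in which $x$ and $y=(y_1,\dots,y_n)$ enter through a single rational function (Section 2). Then we read off two recurrence relations from Lagrange's formula (Section 3). If $\lambda_1\ge n$, one variable $x_i$ can be removed together with the first row of $\lambda$. If $\lambda_1<n$, one variable $y_j$ can be removed. The Sergeev–Pragacz expression satisfies the same relations by inspection (Section 4). This proof quotes no result on symmetric functions, not even (0.1), and it never requires the supersymmetry or the zeros of the Sergeev–Pragacz expression.

The new step is the second recurrence, together with the induction it allows. The tools are old. The determinant is the Jacobi–Trudi determinant of [12, Theorem 3.1], which is studied by other methods in [3, 5]; its relation to multi-Schur functions was observed by Lascoux (see the remarks in [12]). Deriving branching rules by row operations is standard, and the first recurrence is a form of Bernstein's rule for adding a row [9, I.5]. For Lagrange interpolation as a symmetrizing operation, see [8].

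Finally, we prove the results of [12] on $\mathfrak{gl}(m|n)$, namely Theorems 7.5, 8.1 and 8.2 there (Sections 5 and 6). This part assembles known ideas. It is organized around the product in Zaitsev's universal Capelli identity [20]; see [7] for the queer analogue. The proof of Theorem 7.5 is only outlined in [12], by reference to Okounkov [14]. We keep Okounkov's eigenvalue calculation [14, 3.7] and replace the $R$-matrix and fusion arguments preceding it by a short lemma. The argument of Section 6 is that of [12, 13], which goes back to [15].

## 1. Definition and branching rules

Let $c(\alpha)=j-i$ be the content of the cell $\alpha=(i,j)$, and let $\lambda'$ be the conjugate of $\lambda$. For partitions $\kappa\subset\lambda$ put
$$
s_{\lambda/\kappa}(x|a)=\sum_T\prod_{\alpha\in\lambda/\kappa}\bigl(x_{T(\alpha)}-a_{T(\alpha)+c(\alpha)}\bigr),\tag{1.1}
$$
where $T$ runs over the semistandard tableaux of shape $\lambda/\kappa$ with entries in $\{1,\dots,m\}$.

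**Definition 1.1** [12]. With $a^*_i=-a_{n+1-i}$, set
$$
s_{\lambda/\kappa}(x/y\,|a)=\sum_{\kappa\subset\theta\subset\lambda}s_{\lambda/\theta}(x|a)\,s_{\theta'/\kappa'}(y|a^*).\tag{1.2}
$$

This is zero if $\kappa\not\subset\lambda$. Let $\tau$ be the shift $(\tau a)_i=a_{i+1}$. Denote by $x^{(i)}$ the family $x$ with $x_i$ omitted, and define $y^{(j)}$ likewise.

Removing the entries $m$ from the tableaux gives, for $m\ge1$,
$$
s_{\lambda/\kappa}(x/y\,|a)=\sum_{\lambda/\theta\ \text{horizontal strip}}s_{\theta/\kappa}(x^{(m)}/y\,|a)\prod_{\alpha\in\lambda/\theta}(x_m-a_{m+c(\alpha)}).\tag{1.3}
$$
If $m=0$ and $n\ge1$, remove instead the entries $n$ from the tableaux for $s_{\lambda'/\kappa'}(y|a^*)$. The pairs $(a,n)$ and $(\tau a,n-1)$ define the same sequence $a^*$, so
$$
s_{\lambda/\kappa}(\varnothing/y\,|a)=\sum_{\lambda/\theta\ \text{vertical strip}}s_{\theta/\kappa}(\varnothing/y^{(n)}|\tau a)\prod_{\alpha\in\lambda/\theta}(y_n+a_{1+c(\alpha)}).\tag{1.4}
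$$

## 2. Jacobi–Trudi formula

Define rational functions $p_k(t)$, $k\in\mathbb Z$, by $p_0=1$ and $p_k=(t-a_k)p_{k-1}$. Then $p_k$ has degree $k$, and replacing $a$ by $\tau a$ turns $p_r/p_s$ into $p_{r+1}/p_{s+1}$. Put
$$
F=\frac{(t+y_1)\cdots(t+y_n)}{(t-x_1)\cdots(t-x_m)},
$$
and let $\langle g\rangle$ be the coefficient of $t^{-1}$ in the expansion of $g$ at $t=\infty$.

**Theorem 2.1.** *For any partitions $\lambda,\kappa$ with at most $l$ parts,*
$$
s_{\lambda/\kappa}(x/y\,|a)=\det\Bigl[\bigl\langle F\,p_{\lambda_i+m-i}/p_{\kappa_j+n-j+1}\bigr\rangle\Bigr]_{1\le i,j\le l}.\tag{2.1}
$$

**Proof.** The ratio $p_r/p_{s+1}$ is a polynomial if $r>s$, and is $t^{r-s-1}+\cdots$ otherwise. Hence $\langle p_r/p_{s+1}\rangle=\delta_{rs}$, and for $m=n=0$ both sides equal $\delta_{\lambda\kappa}$. It remains to check that the determinant obeys (1.3) and (1.4).

Let $R(g)$ be the row with entries $\langle g/p_{\kappa_j+n-j+1}\rangle$, $j=1,\dots,l$. It is linear in $g$. It vanishes if $\deg g<n-l$, since all the quotients then have degree at most $-2$.

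Let $m\ge1$ and $\widetilde F=(t-x_m)F$. Iterating $Fp_k=\widetilde Fp_{k-1}+(x_m-a_k)Fp_{k-1}$, we find that the $i$th row is
$$
R(Fp_{\lambda_i+m-i})=\sum_{\theta_i=\lambda_{i+1}}^{\lambda_i}R(\widetilde Fp_{\theta_i+m-1-i})\prod_{j=\theta_i+1}^{\lambda_i}(x_m-a_{m+j-i})+C_i\,R(Fp_{\lambda_{i+1}+m-i-1})
$$
for some scalar $C_i$. The last term is a multiple of the next row if $i<l$ and is zero if $i=l$, so it may be dropped. Multilinearity now gives (1.3).

Let $m=0$, $n\ge1$ and $\widetilde F=F/(t+y_n)$. The $i$th row is
$$
R(Fp_{\lambda_i-i})=R(\widetilde Fp_{\lambda_i-i+1})+(y_n+a_{1+\lambda_i-i})\,R(\widetilde Fp_{\lambda_i-i}).
$$
Expand into determinants with rows $R(\widetilde Fp_{\theta_i-i+1})$, where $\theta_i\in\{\lambda_i,\lambda_i-1\}$. If $\theta$ is not a partition, then either two adjacent rows coincide, or $\theta_l=-1$ and the last row is zero. If $\theta$ is a partition, we get the determinant (2.1) for $\theta/\kappa$, $y^{(n)}$ and $\tau a$. This gives (1.4). $\square$

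A polynomial is called *supersymmetric* if it is symmetric in $x$, symmetric in $y$, and becomes independent of $z$ when $x_m=-y_n=z$. Since $F$ has these properties, so does $s_{\lambda/\kappa}(x/y\,|a)$.

For $\kappa=\varnothing$, note that $p_n/p_{n-j+1}$ is a monic polynomial of degree $j-1$. Column operations therefore give
$$
s_\lambda(x/y\,|a)=\det\Bigl[\bigl\langle t^{j-1}F\,p_{\lambda_i+m-i}/p_n\bigr\rangle\Bigr]_{1\le i,j\le l}.\tag{2.2}
$$

**Remark.** Put $h_k=s_{(k)}$ for $k\ge0$ and $h_k=0$ for $k<0$. By the case $l=1$, the entries of (2.1) are $h_{\lambda_i-\kappa_j-i+j}(x/y\,|\tau^{\kappa_j-j+1}a)$. Thus Theorem 2.1 is [12, Theorem 3.1].

## 3. Two recurrence relations

**Proposition 3.1.** *Let $m\ge1$ and $\lambda_1\ge n$. Put $\widetilde\lambda=(\lambda_2,\lambda_3,\dots)$ and $g(t)=(t|\tau^na)^{\lambda_1-n+m-1}\prod_j(t+y_j)$. Then*
$$
s_\lambda(x/y\,|a)=\sum_{i=1}^m\frac{g(x_i)}{\prod_{k\ne i}(x_i-x_k)}\;s_{\widetilde\lambda}(x^{(i)}/y\,|a).\tag{3.1}
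$$

**Proof.** Take $l\ge2$ in (2.2). The first row has the entries $\langle t^{j-1}g(t)/\prod_k(t-x_k)\rangle$. By partial fractions, this row equals
$$
\sum_{i=1}^m\frac{g(x_i)}{\prod_{k\ne i}(x_i-x_k)}\,(1,x_i,\dots,x_i^{l-1}).
$$
In the determinant with first row $(1,x_i,\dots,x_i^{l-1})$, subtract $x_i$ times column $j-1$ from column $j$, for $j=l,\dots,2$. The first row becomes $(1,0,\dots,0)$. The complementary minor is (2.2) for $\widetilde\lambda$, with $m-1$ in place of $m$ and $(t-x_i)F$ in place of $F$. So it equals $s_{\widetilde\lambda}(x^{(i)}/y\,|a)$. $\square$

**Proposition 3.2.** *If $\lambda_1<n$, then*
$$
s_\lambda(x/y\,|a)=\sum_{j=1}^n s_\lambda(x/y^{(j)}|a)\prod_{k\ne j}\frac{y_k+a_n}{y_k-y_j}.\tag{3.2}
$$

**Proof.** Adjoin a variable $z$ to the family $x$ and set
$$
G(z)=s_\lambda(x_1,\dots,x_m,z/y\,|\tau^{-1}a).
$$
A horizontal strip in $\lambda$ has at most $\lambda_1$ cells, so $\deg_z G<n$ by (1.3). By (2.2),
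$$
G(z)=\det\Bigl[\Bigl\langle \frac{t^{j-1}F\,p_{\lambda_i+m-i}}{(t-z)\,p_{n-1}}\Bigr\rangle\Bigr].
$$
At $z=-y_j$ the factor $t-z$ cancels the factor $t+y_j$ of $F$. At $z=a_n$ it turns $p_{n-1}$ into $p_n$. Hence
$$
G(-y_j)=s_\lambda(x/y^{(j)}|a),\qquad G(a_n)=s_\lambda(x/y\,|a).
$$
Thus (3.2) is Lagrange's formula for $G(a_n)$ with the nodes $-y_1,\dots,-y_n$. $\square$

## 4. Factorial Sergeev–Pragacz formula

Let $\lambda$ lie in the $(m,n)$-hook, which means that $\lambda_{m+1}\le n$. For $i\le m$ and $j\le n$ put
$$
\rho_i=\min(\lambda_i,n),\qquad \mu_i=\lambda_i-\rho_i,\qquad \nu_j=\max(\lambda'_j-m,0),
$$
and set
$$
f_\lambda(x/y\,|a)=\prod_{i=1}^m(x_i|\tau^{\rho_i}a)^{\mu_i+m-i}\;\prod_{j=1}^n(y_j|a^*)^{\nu_j+n-j}\prod_{(i,j)\in\rho}(x_i+y_j).
$$

**Theorem 4.1.** *For every sequence $a$ and every $\lambda$ in the $(m,n)$-hook,*
$$
s_\lambda(x/y\,|a)=\frac{\sum_{\sigma\in S_m\times S_n}\operatorname{sgn}(\sigma)\,\sigma\{f_\lambda(x/y\,|a)\}}{\Delta(x)\Delta(y)}.\tag{4.1}
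$$

**Proof.** The right hand side is $\sum_\sigma\sigma\{\varphi_\lambda(x/y)\}$, where $\varphi_\lambda(x/y)=f_\lambda(x/y\,|a)/(\Delta(x)\Delta(y))$. We show that it satisfies (3.1) and (3.2).

Let $m\ge1$ and $\lambda_1\ge n$. Then $\rho_1=n$, and $\widetilde\lambda$ lies in the $(m-1,n)$-hook and has the same $\nu$. Hence
$$
\varphi_\lambda(x/y)=\frac{g(x_1)}{\prod_{k\ne1}(x_1-x_k)}\cdot\varphi_{\widetilde\lambda}(x^{(1)}/y).
$$
The first factor is invariant under the stabilizer of $x_1$ in $S_m\times S_n$. Summing over this subgroup and then over its cosets gives (3.1).

Let $\lambda_1<n$. Then $\nu_n=0$, and $\lambda$ lies in the $(m,n-1)$-hook with the same $\rho,\mu,\nu$. Since $(y_k|a^*)^{\nu_k+n-k}=\prod_{r=k+1-\nu_k}^{n}(y_k+a_r)$, we have
$$
\varphi_\lambda(x/y)=\prod_{k\ne n}\frac{y_k+a_n}{y_k-y_n}\cdot\varphi_\lambda(x/y^{(n)}).
$$
Summing over the stabilizer of $y_n$ and then over its cosets gives (3.2).

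For $m=n=0$ both sides of (4.1) equal $1$. For $n=0$ and $m\ge1$ relation (3.1) always applies, so (4.1) holds for $n=0$ by induction on $m$. This proves (0.1). For $m=0$, formula (4.1) is (0.1) for $s_{\lambda'}(y|a^*)$. For $m\ge1$ one of the two relations applies, and induction on $m+n$ completes the proof. $\square$

**Example.** Take $\lambda=(1)$, $m=1$, $n=2$. Applying (3.2) and then (3.1) gives (4.1) in the form
$$
x_1+y_1+y_2+a_2=(x_1+y_1)\frac{y_1+a_2}{y_1-y_2}+(x_1+y_2)\frac{y_2+a_2}{y_2-y_1}.
$$

## 5. A basis in the center of $\mathrm U(\mathfrak{gl}(m|n))$

The shifted supersymmetric Schur polynomial $s^*_\lambda(u/v)$ is obtained from $s_\lambda(x/y\,|a)$ by setting
$$
a_i=i-m,\qquad x_i=u_{m+1-i}-m+i,\qquad y_j=v_j+m-j.\tag{5.1}
$$
Put $\bar i=0$ for $i\le m$ and $\bar i=1$ for $i>m$, and write $w=(u_1,\dots,u_m,v_1,\dots,v_n)$.

By symmetry we may reverse the order of the $y_j$ in (1.2). Replace each entry $i$ of the tableau for $x$ by $m+1-i$. Transpose the tableau for $y$ and replace each entry $j$ by $m+n+1-j$. This gives
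$$
s^*_\lambda(u/v)=\sum_{\mathcal T}\operatorname{wt}\mathcal T,\qquad \operatorname{wt}\mathcal T=\prod_{i=1}^{m+n}\ \prod_{\alpha:\,\mathcal T(\alpha)=i}\bigl(w_i-(-1)^{\bar i}c(\alpha)\bigr).\tag{5.2}
$$
Here $\mathcal T$ runs over the fillings of $\lambda$ by $1,\dots,m+n$ which weakly decrease along rows and down columns, and in which each $i\le m$ occupies a horizontal strip and each $i>m$ a vertical strip.

The Lie superalgebra $\mathfrak{gl}(m|n)$ has the basis $E_{ij}$, of parity $\bar i+\bar j$, with
$$
[E_{ij},E_{kl}]=\delta_{jk}E_{il}-(-1)^{(\bar i+\bar j)(\bar k+\bar l)}\delta_{il}E_{kj}.
$$
Let $\psi$ be a highest vector of weight $w$, so that $E_{ii}\psi=w_i\psi$ and $E_{ij}\psi=0$ for $i<j$. The Harish-Chandra image of a central element of $\mathrm U=\mathrm U(\mathfrak{gl}(m|n))$ is its eigenvalue on $\psi$, regarded as a polynomial in $w$.

We work in $(\operatorname{End}\mathbb C^{m|n})^{\otimes k}\otimes\mathrm U$ with the usual sign rule; subscripts indicate tensor factors. Write its elements as $B=\sum e_{i_1j_1}\otimes\cdots\otimes e_{i_kj_k}\otimes B_{IJ}$, where the $e_{ij}$ are matrix units. Put $\operatorname{str}B=\sum_I(-1)^{\bar I}B_{II}$, where $\bar I=\bar i_1+\dots+\bar i_k$. Set
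$$
\widehat E=\sum(-1)^{\bar i\bar j}e_{ij}\otimes E_{ij},\qquad P=\sum(-1)^{\bar j}e_{ij}\otimes e_{ji}.
$$
The group $S_k$ permutes the factors of $(\mathbb C^{m|n})^{\otimes k}$, with the transposition $(q,r)$ acting as $P_{qr}$. The commutation relations give
$$
[\widehat E_1,\widehat E_2]=\sum_{i,j,l}(-1)^{\bar i\bar l+\bar j}e_{ij}\otimes e_{jl}\otimes E_{il}-\sum_{i,j,l}(-1)^{\bar i\bar j+\bar i\bar l}e_{ij}\otimes e_{li}\otimes E_{lj}=\widehat E_1P_{12}-P_{12}\widehat E_1.\tag{5.3}
$$

Let $|\lambda|=k$. Let $\{\xi_T\}$ be the Young orthonormal basis of the corresponding irreducible $S_k$-module, indexed by standard tableaux. Denote its character by $\chi^\lambda\in\mathbb C[S_k]$, and let $H(\lambda)=k!/\dim\lambda$ be the product of the hook lengths. Write $c_T(r)$ for the content of the cell of $T$ containing $r$, and put
$$
\Psi_{TT'}=\sum_{s\in S_k}(s\xi_T,\xi_{T'})\,s^{-1},\qquad X_r=P_{1r}+\dots+P_{r-1,r},
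$$
$$
\widehat E(T)=(\widehat E_1-c_T(1))\cdots(\widehat E_k-c_T(k)).
$$

We use the following classical facts; for (A) and (B) see [16] and [9, I.5 and I.7].

(A) The Jucys–Murphy formula $X_r\xi_T=c_T(r)\xi_T$ and the orthogonality relations give
$$
X_r\Psi_{TT'}=c_T(r)\Psi_{TT'},\qquad \sum_T\Psi_{TT}=\chi^\lambda,\qquad\sum_{s\in S_k} s\Psi_{TT}s^{-1}=H(\lambda)\chi^\lambda.
$$

(B) Cut $1,\dots,k$ into consecutive intervals. The $\xi_T$ for which these intervals occupy prescribed skew diagrams span a module over the Young subgroup, namely the tensor product of the skew representations. A skew representation contains the trivial (resp. sign) representation once if its diagram is a horizontal (resp. vertical) strip, and does not contain it otherwise.

(C) The Harish-Chandra map is an isomorphism from the center of $\mathrm U$ onto the supersymmetric polynomials in the variables $x,y$ of (5.1) [4, Section 2.2]. The polynomials $s_\lambda(x/y\,|0)$ with $\lambda$ in the $(m,n)$-hook form a basis of that space [9, I.3], [19].

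Fact (C) is also quoted in [12]. We need it only for the last assertion of Theorem 5.2.

Put $Y_r=\widehat E_r-X_r$ and $M=Y_1\cdots Y_k$. The relations in the next proof are those of the degenerate affine Hecke algebra (cf. [1]).

**Lemma 5.1.** *The element $Y_r$ commutes with $\widehat E_1,\dots,\widehat E_{r-1}$ and with $S_{r-1}$. The product $M$ commutes with $S_k$, and $M\Psi_{TT'}=\widehat E(T)\Psi_{TT'}$.*

**Proof.** For $q<r$, the element $\widehat E_q$ commutes with $\widehat E_r-P_{qr}$ by (5.3), and it commutes with the other terms of $X_r$. Clearly $S_{r-1}$ commutes with $Y_r$. In particular, the $Y_r$ commute with each other.

For $s=P_{r,r+1}$ we have $sY_r=Y_{r+1}s+1$ and $sY_{r+1}=Y_rs-1$, so $sY_rY_{r+1}=Y_{r+1}Y_rs$. Since $s$ commutes with the remaining $Y_q$, it commutes with $M$.

Finally, $X_r$ commutes with $\widehat E_q$ for $q>r$. So by (A) we can replace $X_r$ by $c_T(r)$ in $M\Psi_{TT'}$, successively for $r=k,\dots,1$. $\square$

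**Theorem 5.2.** *The element*
$$
\mathbb S_\lambda=\frac1{H(\lambda)}\operatorname{str}\widehat E(T)\Psi_{TT}
$$
*does not depend on $T$, is central, and has Harish-Chandra image $s^*_\lambda(u/v)$. The $\mathbb S_\lambda$ with $\lambda$ in the $(m,n)$-hook form a basis of the center of $\mathrm U$.*

**Proof.** By the lemma, $\operatorname{str}\widehat E(T)\Psi_{TT}=\operatorname{str}Ms\Psi_{TT}s^{-1}$ for all $s\in S_k$. Averaging over $s$ and using (A) gives
$$
\mathbb S_\lambda=\frac1{k!}\operatorname{str}B,\qquad B=M\chi^\lambda=\sum_T\widehat E(T)\Psi_{TT}.\tag{5.4}
$$
This proves independence of $T$.

Add one more tensor factor. By the lemma $Y_{k+1}$ commutes with $B$, so $[\widehat E_{k+1},B]=[X_{k+1},B]$. Take the supertrace over the first $k$ factors. The right hand side vanishes by cyclicity, because $X_{k+1}$ does not involve $\mathrm U$ and $B$ does not involve the new factor. Thus $\operatorname{str}B$ commutes with all the $E_{ij}$.

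We find the eigenvalue as in [14, 3.7]. Since $B$ commutes with $S_k$, the entry $B_{II}$ is unchanged by rearranging $I$. Hence
$$
\mathbb S_\lambda=\sum_{i_1\ge\dots\ge i_k}\frac{(-1)^{\bar I}}{|S_I|}\,B_{II},\qquad B_{II}=\sum_T\sum_J\pm\,\widehat E(T)_{IJ}\,(\Psi_{TT})_{JI}.
$$
Here $S_I$ is the stabilizer of $I$, the sequence $J$ runs over the rearrangements of $I$, and
$$
\widehat E(T)_{IJ}=\pm\prod_{r=1}^k\bigl((-1)^{\bar i_r\bar j_r}E_{i_rj_r}-\delta_{i_rj_r}c_T(r)\bigr),
$$
with the factors in increasing order of $r$. Both signs $\pm$ are $+$ when $J=I$.

If $J\ne I$, take the last $r$ with $j_r\ne i_r$. Then $j_r>i_r$, because $I$ is weakly decreasing. The later factors act on $\psi$ by scalars and the $r$th factor kills it. So only $J=I$ contributes.

Next, $(\Psi_{TT})_{II}=\sum_{s\in S_I}\varepsilon(s)(s\xi_T,\xi_T)$, where $\varepsilon(s)$ is the sign of the permutation induced by $s$ on the positions with $i_r>m$. Writing $\Pi_I$ for the projector onto the $\varepsilon$-isotypic component for $S_I$, we obtain
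$$
\mathbb S_\lambda\psi=\sum_{i_1\ge\dots\ge i_k}\ \sum_T(\Pi_I\xi_T,\xi_T)\prod_{r=1}^k\bigl(w_{i_r}-(-1)^{\bar i_r}c_T(r)\bigr)\,\psi.
$$
Replace each entry $r$ of $T$ by $i_r$. The result is a weakly decreasing filling $\mathcal T$, which determines $I$, and the product above is $\operatorname{wt}\mathcal T$. The sum of $(\Pi_I\xi_T,\xi_T)$ over all $T$ giving the same $\mathcal T$ is the multiplicity of $\varepsilon$ in their span. By (B), it is $1$ if $\mathcal T$ occurs in (5.2) and $0$ otherwise. So the eigenvalue is $s^*_\lambda(u/v)$.

By (1.2), $s_\lambda(x/y\,|a)$ equals $s_\lambda(x/y\,|0)$ plus terms of degree less than $|\lambda|$. The last assertion now follows from (C). $\square$

## 6. Super Capelli identities

Fix $m',n'\ge0$ and let $b$ run over $1,\dots,m'+n'$, with $\bar b=0$ for $b\le m'$ and $\bar b=1$ otherwise. Take supercommuting variables $z_{ib}$ of parity $\bar i+\bar b$, with left derivations $\partial_{ib}$. Then $\pi(E_{ij})=\sum_bz_{ib}\partial_{jb}$ defines a representation of $\mathfrak{gl}(m|n)$. In matrix form $\pi(\widehat E)=ZD$, where
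$$
Z=\sum(-1)^{\bar b(\bar i+1)}e_{ib}\otimes z_{ib},\qquad D=\sum(-1)^{\bar b\bar j}e_{bj}\otimes\partial_{jb}.
$$
The products $Z_1\cdots Z_k$ and $D_1\cdots D_k$ are denoted by $Z^{\otimes k}$ and $(D')^{\otimes k}$ in [12].

**Theorem 6.1.** *For any standard tableaux $T,T'$ of shape $\lambda$ with $|\lambda|=k$,*
$$
\pi\bigl(\widehat E(T)\Psi_{TT'}\bigr)=Z_1\cdots Z_kD_1\cdots D_k\,\Psi_{TT'},
$$
$$
\pi(\mathbb S_\lambda)=\frac1{k!}\operatorname{str}Z_1\cdots Z_kD_1\cdots D_k\,\chi^\lambda.
$$

**Proof.** By Lemma 5.1 and (5.4), both formulae follow from the universal identity (cf. [20])
$$
\pi(Y_1\cdots Y_k)=Z_1\cdots Z_kD_1\cdots D_k,\tag{6.1}
$$
which we now verify. The $D_r$ commute with each other. From $[\partial_{jb},\pi(E_{il})]=\delta_{ji}\partial_{lb}$ we get
$$
[D_1,\pi(\widehat E_2)]=\sum_{b,j,l}(-1)^{\bar b\bar l+\bar j}e_{bj}\otimes e_{jl}\otimes\partial_{lb}=D_1P_{12}.
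$$
By the Leibniz rule, $[D_1\cdots D_{k-1},\pi(\widehat E_k)]=D_1\cdots D_{k-1}X_k$. In other words,
$$
D_1\cdots D_{k-1}\,\pi(Y_k)=\pi(\widehat E_k)\,D_1\cdots D_{k-1}=Z_k\,D_1\cdots D_k.
$$
Multiplying on the left by $Z_1\cdots Z_{k-1}$ gives (6.1) by induction on $k$. $\square$

## References

[1] T. Arakawa and T. Suzuki, Duality between $\mathfrak{sl}_n(\mathbb C)$ and the degenerate affine Hecke algebra, *J. Algebra* **209** (1998), 288–304.

[2] N. Bergeron and A. M. Garsia, Sergeev's formula and the Littlewood–Richardson rule, *Linear and Multilinear Algebra* **27** (1990), 79–100.

[3] D. Bump, A. Hardt and T. Scrimshaw, On the boson-fermion correspondence for factorial Schur functions, arXiv:2502.02841.

[4] S.-J. Cheng and W. Wang, "Dualities and representations of Lie superalgebras", Amer. Math. Soc., Providence, 2012.

[5] A. M. Foley and R. C. King, Factorial supersymmetric skew Schur functions and ninth variation determinantal identities, arXiv:2007.04714.

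[6] A. M. Hamel and I. P. Goulden, Lattice paths and a Sergeev–Pragacz formula for skew supersymmetric functions, *Canad. J. Math.* **47** (1995), 364–382.

[7] I. Kashuba and A. Molev, Universal Capelli identities and quantum immanants for the queer Lie superalgebra, arXiv:2512.21631.

[8] A. Lascoux, Interpolation de Lagrange, *Séminaire Lotharingien de Combinatoire*, 1986.

[9] I. G. Macdonald, "Symmetric functions and Hall polynomials", 2nd edition, Oxford University Press, 1995.

[10] I. G. Macdonald, Schur functions: theme and variations, *in* "Actes 28-e Séminaire Lotharingien", Publ. I.R.M.A. Strasbourg, 1992, 5–39.

[11] I. G. Macdonald, "Notes on Schubert polynomials", Publ. LACIM, Montréal, 1991.

[12] A. Molev, Factorial supersymmetric Schur functions and super Capelli identities, q-alg/9606008.

[13] A. Molev, A remark on the higher Capelli identities, q-alg/9603007.

[14] A. Okounkov, Quantum immanants and higher Capelli identities, q-alg/9602028.

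[15] A. Okounkov, Young basis, Wick formula, and higher Capelli identities, q-alg/9602027.

[16] A. Okounkov and A. Vershik, A new approach to representation theory of symmetric groups, *Selecta Math.* **2** (1996), 581–605.

[17] G. Olshanski, A. Regev and A. Vershik, Frobenius–Schur functions, math/0110077.

[18] P. Pragacz and A. Thorup, On a Jacobi–Trudi identity for supersymmetric polynomials, *Adv. Math.* **95** (1992), 8–17.

[19] J. R. Stembridge, A characterization of supersymmetric polynomials, *J. Algebra* **95** (1985), 439–444.

[20] M. Zaitsev, Universal matrix Capelli identity, arXiv:2411.13178.
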